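# The sharp threshold for strong instability of standing waves in a harmonic trap

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Consider

$$iu_t=-\Delta u+|x|^2u-|u|^{p-1}u,\qquad x\in\mathbb R^N,\qquad 1+\tfrac4N<p<2^*-1,\tag{1}$$

in $X=\{u\in H^1:|x|u\in L^2\}$. For $\omega>-N$, let $\phi_\omega$ be the unique positive solution of $-\Delta\phi+|x|^2\phi+\omega\phi=\phi^p$. The wave $e^{i\omega t}\phi_\omega$ is *strongly unstable* if every $X$-neighbourhood of $\phi_\omega$ contains data that blow up in finite time. Put

$$\delta=p-1,\qquad \alpha=\frac{N\delta}2,\qquad \varepsilon=\alpha-2,$$

$$\mathsf M(\omega)=\|\phi_\omega\|_2^2,\qquad \varrho(\omega)=\frac{4(p+1)\|x\phi_\omega\|_2^2}{\alpha\varepsilon\|\phi_\omega\|_{p+1}^{p+1}}.$$

The range of $p$ in (1) is equivalent to $0<\varepsilon<\delta$. We write $u^\lambda(x)=\lambda^{N/2}u(\lambda x)$, and $E$ for the energy.

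**Known results.** Fukuizumi and Ohta proved orbital stability for $\omega$ near $-N$ [FO1]. They also proved orbital instability when $\varrho<1$, and that $\varrho\to0$ as $\omega\to\infty$ [FO2]. Ohta [O] proved strong instability when

$$\partial_\lambda^2E(\phi_\omega^\lambda)|_{\lambda=1}\le0,\quad\text{that is,}\quad\varrho(\omega)\le1.$$

To my knowledge this is still the best criterion for (1). Fukaya and Ohta extended it to other potentials and nonlinearities, under the same scaling condition [FaO].

The slope condition $\mathsf M'<0$ of Grillakis, Shatah and Strauss [GSS] gives only orbital instability, as do the results for the degenerate case $\mathsf M'=0$ [CP, Ma]. The scaling and slope conditions are compared for other models in [F, FH].

**New results.**

**Theorem 1.** *There is an absolute constant $\varepsilon_0>0$ with the following property. For every $N\ge1$ and every $p$ as in (1) with $\varepsilon<\varepsilon_0$, there is $\omega_c\in(-N,\infty)$ such that:*

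1. *for $-N<\omega<\omega_c$, we have $\mathsf M'(\omega)>0$ and the standing wave is orbitally stable;*
2. *$\mathsf M$ is strictly decreasing on $[\omega_c,\infty)$, and the standing wave is strongly unstable for every $\omega\ge\omega_c$;*
3. *$\varrho(\omega_c)>1$.*

*In particular, strong instability holds if and only if $\mathsf M'(\omega)\le0$.*

For $N\ge3$ we always have $\varepsilon<4/(N-2)$. Theorem 1 therefore settles the problem **for all admissible $p$ and all $\omega$ in every sufficiently large dimension**. In every other dimension it settles an interval of powers. The degenerate frequency $\omega_c$ is included.

The second theorem shows that Ohta's condition is never sharp.

**Theorem 2.** *For every $N$ and $p$ as in (1), there is $\varrho_*>1$ such that the standing wave is strongly unstable whenever $\varrho(\omega)\le\varrho_*$. The function $\varrho$ is continuous and takes every positive value.*

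I do not compute $\varepsilon_0$ or $\varrho_*$. I also do not prove the full dichotomy for $\varepsilon\ge\varepsilon_0$. For example, for $N=p=3$ only Theorem 2 is claimed.

**Method.** When $\varrho>1$, the usual virial functional has the wrong sign in part of a neighbourhood of $\phi_\omega$. We cross this region with a second virial identity, whose weight is built from $\partial_\omega\phi_\omega$. The usual virial argument then applies.

The invariant set $\mathcal A$ below and the rescaling to a fixed $L^{p+1}$ norm come from [O]. The truncation in Lemma 10 adapts an idea of [DEFFL].

**Standard facts used.** We use local well-posedness, the conservation laws and the virial identities [C]. The ground state is unique, smooth, radial, strictly decreasing and rapidly decaying. Its multiples are the only optimizers of (2) below. For these facts see [O, FO2] and the references there.

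We also use Bobkov's inequality [B]: a log-concave probability measure on $\mathbb R$ has Poincaré constant at most $12$ times its variance.

## 2. The ground state

In Sections 2–4, $N$ and $p$ are arbitrary as in (1). We allow the potential $\mu|x|^2$ with $\mu>0$. Scaling reduces this to $\mu=1$, and preserves $\varrho$, the sign of $\mathsf M'$ and all stability properties. Set

$$M(u)=\|u\|_2^2,\quad T(u)=\|\nabla u\|_2^2,\quad V(u)=\mu\|xu\|_2^2,\quad L(u)=\|u\|_{p+1}^{p+1},$$

$$E=\frac{T+V}2-\frac L{p+1},\qquad P=\frac{T-V}2-\frac{\alpha L}{2(p+1)}.$$

Their values at $\phi=\phi_\omega$ are written $M_0,V_0,L_0,E_0$. The variational characterization of $\phi$ is

$$\|u\|_*^2:=T(u)+V(u)+\omega M(u)\ge L_0\,(L(u)/L_0)^{2/(p+1)}.\tag2$$

The identities $\|\phi\|_*^2=L_0$ and $P(\phi)=0$ give

$$\omega M_0+2V_0=\frac{\delta-\varepsilon}{p+1}L_0>0.\tag3$$

With $\ell=\alpha\varepsilon L_0/(p+1)$, we have

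$$R:=\partial_\lambda^2E(\phi^\lambda)|_{\lambda=1}=4V_0-\ell=\ell(\varrho-1).$$

Let $r=|x|$, $z=r^2$ and $y=\log r$. **On radial functions a prime denotes $\partial_y=r\partial_r$.** Define

$$n=\phi^\delta,\quad \theta=-\phi'/\phi,\quad k=\theta/z,\quad \beta=N-2\theta,\quad m=|S^{N-1}|r^N\phi^2,\quad\sigma=m/z.$$

Then $m'=\beta m$, and $\phi^2dx=m\,dy$ on radial functions. Integrals containing $m$ or $\sigma$ are taken with respect to $y$. We use two probability measures:

$$\langle v\rangle=M_0^{-1}\int vm,\qquad d\nu=L_0^{-1}mn\,dy.$$

Integration by parts gives $\langle\beta\rangle=0$ and $\int\beta\,d\nu=\int\delta\theta\,d\nu=2\alpha/(p+1)$.

Let $L_+=-\Delta+\mu z+\omega-pn$. For real radial $v$ put

$$\mathcal Lv=\phi^{-1}L_+(v\phi)=-m^{-1}(\sigma v')'-\delta nv,\qquad H(v)=\int\sigma v'^2-\delta\int mnv^2.$$

We write $H(\cdot,\cdot)$ for the associated bilinear form. Direct computation gives

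$$\mathcal L1=-\delta n,\qquad \mathcal L\beta=-4\omega-8\mu z-2\varepsilon n.\tag4$$

The second identity is equivalent to

$$(\sigma\theta')'=m\,[\,n(2-\delta\theta)-2\omega-4\mu z\,].\tag5$$

Below, $k(0)$ and $n(0)$ denote values at $r=0$.

**Lemma 1.** *The function $k$ is nonincreasing. With $\gamma_0=2/(\alpha+p+1)$,*

$$\gamma_0\delta zn+2\mu z/k(0)\le\theta'\le2\theta\le2k(0)z.$$

*Proof.* The stationary equation reads

$$2zk_z+Nk-zk^2=n-\omega-\mu z.$$

Differentiating it, we find that $W=zmk_z$ satisfies

$$W'=zmk\,(k-\mu/k-\delta n/2).$$

Also $W\to0$ as $y\to\pm\infty$; at infinity, $W$ is quadratic in $\phi$ and its derivatives, with powers of $r$ as coefficients.

If $W$ were positive somewhere, there would be a point with $W>0$ and $W'>0$. The bracket increases while $W>0$, so $W$ would increase forever. Hence $k_z\le0$, which gives the upper bounds.

Next let $\Pi=\sigma\theta'-\gamma_0\delta mn-2\mu m/k(0)$. By (5),

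$$\Pi'/m=(1-\gamma_0\alpha)\,n(2+\delta\theta)-4\mu\big(z-\theta/k(0)\big)+\text{const}.$$

Here $1-\gamma_0\alpha>0$, and

$$(n(2+\delta\theta))'=\delta n(\theta'-2\theta-\delta\theta^2)<0,\qquad (z-\theta/k(0))'\ge0.$$

So $\Pi'/m$ decreases. Since $\Pi$ vanishes at both ends, $\Pi\ge0$. ∎

The nondegeneracy statement in the next lemma is not claimed as new. We include a short proof by the usual sign-change method.

**Lemma 2.** *The operator $L_+$ has no radial kernel, and $H$ is positive definite on $\{\int v\,d\nu=0\}$. The map $\omega\mapsto\phi_\omega$ is $C^1$ into $X$. If $R\le0$, then $\mathsf M'(\omega)<0$.*

*Proof.* By (2), $H\ge0$ on $\{\int v\,d\nu=0\}$, while $H(1)<0$. A nonzero radial kernel element $v\phi$ is therefore a second radial eigenfunction. So $v$ changes sign exactly once, say from positive to negative. By (4), $\int vmn=0$. The equation $(\sigma v')'=-\delta mnv$ then gives $v'<0$.

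Since $n$ also decreases, Chebyshev's covariance inequality gives $\langle v\rangle<0$. The same inequality and (3) give

$$\langle v(\omega+2\mu z)\rangle<\langle v\rangle\langle\omega+2\mu z\rangle<0.$$

This contradicts $\langle v\,\mathcal L\beta\rangle=0$.

If $H(v)=0=\int v\,d\nu$, then $\mathcal Lv$ is a multiple of $n$. Pairing with $1$ shows that this multiple is zero, so $v=0$. The $C^1$ dependence follows from uniqueness and the implicit function theorem, applied with the nonlinearity $u_+^p$.

The function $\chi=\partial_\omega\phi/\phi$ satisfies $\mathcal L\chi=-1$. Thus

$$H(\chi)=-\mathsf M'/2,\qquad H(\chi,\beta)=0,\qquad H(\beta)=4R.$$

If $R\le0$ and $\mathsf M'\ge0$, then $H\le0$ on a two-dimensional space, which is impossible. ∎

A function $v$ with $\langle v\rangle=0$ can be written as

$$v=\eta'+\beta\eta,\qquad \eta=m^{-1}\int_{-\infty}^y vm.$$

We call $\eta$ the *primitive* of $v$.

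**Lemma 3.** *Let $v$ be smooth and radial, with $\langle v\rangle=0$ and with $v,v'$ of polynomial growth in $r$. Its primitive satisfies*

$$H(v)=\int\sigma\big[(\eta''-2\eta')^2+(6\theta'-\delta zn)\eta'^2\big]+\int m(16\mu z-2\varepsilon\delta\theta n)\eta^2.\tag6$$

*Proof.* Insert $v=\eta'+\beta\eta$ and integrate the mixed terms by parts, using $\sigma'=(\beta-2)\sigma$. The boundary terms vanish. We obtain

$$H(v)=\int\sigma\big[\eta''^2+(2\beta+6\theta'-\delta zn)\eta'^2\big]+\int mw\eta^2,$$

with a function $w$ independent of $\eta$. Polarize against $\beta$, whose primitive is $1$. This gives

$$\int mw\eta=H(\beta,v)=-\int m(\mathcal L\beta)'\eta,$$

so $w=16\mu z-2\varepsilon\delta\theta n$. Finally, $\int\sigma(\eta''-2\eta')^2=\int\sigma(\eta''^2+2\beta\eta'^2)$. ∎

## 3. Two virial identities

For radial $u$ with $M(u)=M_0$, define $s=s(u)$, $\lambda$ and $U$ by

$$L(u)=e^{\alpha s}L_0,\qquad\lambda=e^s,\qquad u=U^\lambda.$$

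Put

$$\mathcal D=E(U)-E_0,\qquad \mathcal V=V(U)-V_0,\qquad F(s)=E(\phi^\lambda)-E_0.$$

By (2), $\mathcal D\ge0$. Hence the set

$$\mathcal A=\{u\in X_{\rm rad}:M(u)=M_0,\ E(u)<E_0,\ s(u)>0\}$$

is invariant under the flow. Scaling gives

$$E(u)-E_0=F+\lambda^2\mathcal D-\mathcal V\sinh2s,\qquad P(u)=\tfrac12F_s+\lambda^2\mathcal D-\mathcal V\cosh2s,\tag7$$

$$F_{ss}-4F=R-\frac{\alpha+2}{\alpha}\,\ell\,(e^{\alpha s}-1),\qquad F(0)=F_s(0)=0.\tag8$$

The usual virial identity is $\frac{d^2}{dt^2}V(u)=16\mu P(u)$.

**Lemma 4.** *For $u\in\mathcal A$,*

$$P(u)\le\tfrac\ell4(\varrho-1-2s)\tanh s.$$

*Proof.* Eliminating $\mathcal V$ from (7) gives

$$P(u)\sinh2s=\frac12\int_0^s(F_{ss}-4F)(\tau)\sinh2\tau\,d\tau-\mathcal D+(E(u)-E_0)\cosh2s.$$

The last two terms are nonpositive. By (8), $(F_{ss}-4F)(\tau)\le R-4\ell\tau$. The mean of $\tau$ on $[0,s]$ with weight $\sinh2\tau$ is at least $s/2$, and the claim follows. ∎

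**For the rest of this section assume $\mathsf M'(\omega)\le0$**, that is, $\langle\chi\rangle\le0$. Pairing $\mathcal L\chi=-1$ with $1$ gives $\delta\int\chi mn=M_0$. We can therefore define

$$\psi=\kappa_0(\chi-\langle\chi\rangle),\qquad\text{normalized by}\quad\int\psi\,d\nu=\int\beta\,d\nu.$$

Then

$$\mathcal L\psi=-\kappa_0-\kappa_1n,\qquad0<\kappa_0\le2\delta L_0/M_0,\qquad\kappa_1=-\delta\kappa_0\langle\chi\rangle\ge0.\tag9$$

From now on $\eta$ denotes the primitive of $\psi$, and $h=\psi'/\beta'$.

**Lemma 5.** *The function $h$ is smooth in $z\ge0$ and tends to $0$ at infinity. Moreover,*

$$|\eta|\le\|h\|_\infty,\qquad|\eta'|\le4\|h\|_\infty\big(1+NM_0/\max m\big).$$

*Proof.* Smoothness follows from $\beta_z<0$. By Lemma 1, $\mathcal Lz=4\theta-2N-\delta zn\to\infty$. The maximum principle for $L_+$ outside a large ball then gives $\psi=O(z)$.

Hence $(\sigma\psi')'=O(m)$, and integration from infinity gives $\sigma\psi'=O(m/z)$. Since $-\sigma\beta'\ge4\mu m/k(0)$, we get $h=O(1/z)$.

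Next,

$$M_0\,m\eta(y)=\iint_{y_1<y<y_2}(\psi(y_1)-\psi(y_2))\,m(y_1)m(y_2)\,dy_1dy_2.$$

The same formula holds with $(\eta,\psi)$ replaced by $(1,\beta)$. Comparing the two bounds $\eta$.

Finally, $(m\eta')'=2m\theta'(\eta-h)$, and $m\eta'$ vanishes at both ends. Let $y_0$ be the maximum point of $m$.

- For $y\le y_0$, integrate from $-\infty$ and use $\theta'\le N$.
- For $y\ge y_0$, integrate from $+\infty$ and use $\theta'\le N-\beta$.

Since $m$ is log-concave, the relevant tail integral of $m$ is at most $m(y)M_0/m(y_0)$ in both cases. This bounds $\eta'$. ∎

Let $a$ be radial with $a_r=r\eta$. Then

$$b:=a_{rr}=\eta+\eta',\qquad\Delta a=N\eta+\eta',\qquad \phi\Delta a+2\nabla a\cdot\nabla\phi=\psi\phi.$$

The Hessian of $a$ is bounded. The equations for $\eta,\psi,\beta$ give $\eta''=O(z)$ and $\eta'''=O(z^2)$. So $\nabla^3a=O(r)$ and $\Delta^2a=O(z)$ at infinity. By a cutoff argument, the virial identity with weight $a$ therefore holds for radial solutions in $X$:

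$$\frac d{dt}\,2\operatorname{Im}\int\bar u\,\nabla a\cdot\nabla u\,dx=P_a(u),\tag{10}$$

$$P_a(u):=\int\Big(4b|u_r|^2-(\Delta^2a+4\mu z\eta)|u|^2-\frac{2\delta}{p+1}\Delta a\,|u|^{p+1}\Big)dx.$$

For real, smooth, rapidly decaying $u$, integration by parts gives

$$P_a(u)=2\int E'(u)\,(u\Delta a+2\nabla a\cdot\nabla u)\,dx.\tag{11}$$

So $P_a$ vanishes at every ground state, and its derivative at $\phi$ is $2\phi\mathcal L\psi$.

Define

$$Du=\phi\,\partial_r(u/\phi),\qquad G(u)=\frac{|u|^{p+1}-\phi^{p+1}}{p+1}-\frac n2(|u|^2-\phi^2).$$

For $M(u)=M_0$ we have

$$E(u)-E_0=\int\Big(\tfrac12|Du|^2-G(u)\Big)dx.\tag{12}$$

After an integration by parts, $P_a(u)-\int(4b|Du|^2-2\delta\Delta a\,G(u))\,dx$ is an affine function of $|u|^2$. Its value and derivative at $\phi$ identify it as $\int\mathcal L\psi\,(|u|^2-\phi^2)\,dx$. Together with (9) and (12), this gives, for $M(u)=M_0$,

$$P_a(u)=8(E(u)-E_0)-\frac{2\kappa_1}{p+1}(L(u)-L_0)+\int\big(4(b-1)|Du|^2-b_1G(u)\big)dx,\tag{13}$$

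where

$$b_1=4\varepsilon+4\alpha(\eta-1)+2\delta\eta'-2\kappa_1.$$

Our initial data will be

$$u_\tau=c_\tau\phi_{\omega+\tau},\qquad c_\tau=\big(\mathsf M(\omega)/\mathsf M(\omega+\tau)\big)^{1/2}.$$

They have mass $M_0$, and

$$u_\tau=\phi+\tau\psi\phi/\kappa_0+o(\tau)\ \text{ in }X,\qquad s(u_\tau)=2\tau/\kappa_0+o(\tau).\tag{14}$$

**Lemma 6.**

(a) *For small $\tau>0$, both $P_a(u_\tau)$ and $\frac d{d\tau}E(u_\tau)$ have the sign of $\mathsf M(\omega+\tau)-\mathsf M(\omega)$. If this sign is negative for all small $\tau>0$, then $u_\tau\in\mathcal A$ for such $\tau$.*

(b) *Let $u(t)\in\mathcal A$ be global, and let $c,s_*>0$. Suppose $P_a(u(t))\le-c\,s(u(t))^2$ for as long as $s(u(t))$ stays below $s_*$. Then $s(u(t))\ge s_*$ at some time.*

*Proof.* (a) We have $E'(u_\tau)=-(\omega+\tau)u_\tau+(c_\tau^{-\delta}-1)u_\tau^p$. By (11) and the constancy of the mass, each quantity equals $c_\tau^{-\delta}-1$ times a factor that tends to a positive multiple of $\int\psi\,d\nu>0$.

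(b) Otherwise $L(u(t))$ is bounded, and so is $\|u(t)\|_X$. Then

$$0<E_0-E(u)\le E(U)-E(U^\lambda)\le Cs,$$

so $s$ is bounded away from zero. By (10), a bounded quantity then tends to $-\infty$, which is impossible. ∎

## 4. Proof of Theorem 2

Take $\mu=1$. By Lemma 2, $\varrho$ is continuous, and it tends to $0$ at infinity by [FO2].

As $\omega\downarrow-N$, testing (2) with $e^{-|x|^2/2}$ gives $L_0\to0$. If $\varrho$ stayed bounded along a sequence, $P(\phi)=0$ would give $\|\phi\|_X^2\le CL_0$. This contradicts Sobolev's inequality. So $\varrho\to\infty$ as $\omega\downarrow-N$, and $\varrho$ takes every positive value.

Suppose the theorem fails. By [O], there are frequencies $\omega_j\to\omega\in(-N,\infty)$ that are not strongly unstable, with $\varrho(\omega_j)\downarrow1=\varrho(\omega)$. By Lemma 2, $\mathsf M'<0$ near $\omega$. Fix the weight $a$ belonging to $\omega$. It has $\kappa_1>0$. Define $\mathcal A_j$ and $s$ relative to $\phi_j=\phi_{\omega_j}$.

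We claim that there are $c,s_*>0$ such that, for large $j$,

$$P_a(u)\le-c\,s(u)\qquad\text{if }u\in\mathcal A_j\text{ and }s(u)\le s_*.\tag{15}$$

By the compact embedding $X\subset L^{p+1}$ and the uniqueness of optimizers in (2), such $u$ are uniformly close to $\phi_j$ modulo phase when $s_*$ is small and $j$ is large.

By Lemma 2, for large $K$ the functional

$$E+\tfrac{\omega_j}2M+K(L-L(\phi_j))^2$$

has a coercive Hessian at $\phi_j$ on $X_{\rm rad}$ modulo phase, uniformly in large $j$. Since $E(u)<E(\phi_j)$ and the masses agree,

$$\inf_\gamma\|u-e^{i\gamma}\phi_j\|_X\le C(L(u)-L(\phi_j)).$$

By (9), the phase-invariant $C^1$ functional $P_a+\kappa_0M+\frac{2\kappa_1}{p+1}L$ has zero derivative at $\phi_\omega$. Since $P_a(\phi_j)=0$, the mean value theorem gives (15).

By Lemma 6(a) and our assumption, there are global solutions $u_j(t)\in\mathcal A_j$ with real data and $s(u_j(0))<s_*/2$. By time reversal they exist on all of $\mathbb R$.

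By Lemma 6(b), there is a time interval $I_j$ on which $s$ goes from $s_*/2$ to $s_*$ and stays between these values. On $I_j$, the solutions are uniformly bounded in $X$ and their time derivatives are uniformly bounded in $X^*$. They are therefore equicontinuous in $L^{p+1}$, so $|I_j|\ge c$.

Put $V_j(t)=V(u_j(t))\ge0$. By Lemma 4, $\ddot V_j\le d_j$ on $\mathbb R$ with $0<d_j\to0$. Taylor's formula then gives $\dot V_j^2\le2d_jV_j$, so $\dot V_j\to0$ uniformly on $I_j$. But Lemma 4 also gives $\ddot V_j\le-c$ on $I_j$ for large $j$. This is a contradiction. ∎

## 5. Estimates uniform in the dimension

Theorem 1 will follow from the next statement.

**Proposition.** *There is an absolute $\varepsilon_0>0$ such that, if $\varepsilon<\varepsilon_0$ and $\mathsf M'(\omega)\le0$, then $\mathsf M(\omega+\tau)<\mathsf M(\omega)$ for all small $\tau>0$, and $e^{i\omega t}\phi_\omega$ is strongly unstable.*

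For $R\le0$ this follows from Lemma 2 and [O]. It therefore suffices to prove the conclusion far along any sequence $(N,p,\omega)$ with

$$\varepsilon\to0,\qquad\mathsf M'(\omega)\le0,\qquad R>0.$$

After passing to a subsequence, either $N$ is fixed (**Case I**) or $N\to\infty$ (**Case II**). From now on, constants and the symbols $\lesssim,\asymp$ are uniform along the sequence, and $o(1)$ refers to the sequence.

We may assume $p<6$, $\alpha<3$ and $\gamma_0\ge1/5$. Note that $\varepsilon<\delta\asymp1/N$. **Rescale so that $k(0)=N$.** This determines $\mu$.

### 5.1. Concentration

At the origin the stationary equation gives $N^2=n(0)-\omega<n(0)+N\sqrt\mu$. Lemma 1 gives

$$\frac{\delta n}{10}+\frac\mu N\le\theta_z\le N,\qquad n\ge n(0)e^{-\alpha z}.$$

It follows that

$$n(0)+\mu\asymp N^2,\qquad Ne^{-3z}\lesssim\theta_z\le N.\tag{16}$$

Define $z_0$ by $\theta(z_0)=N/2$. Then $z_0\ge1/2$. On $[1,z_0]$ we have $n\gtrsim n(0)z^{-\alpha/2}$, so $N/2\gtrsim N\int_1^{z_0}z^{-\alpha/2}dz$. Since $\alpha\to2$, this forces $z_0\lesssim1$. For $z\ge z_0$ we have $n\lesssim n(0)/z$.

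The densities $m$ and $mn$ are log-concave in $y$, with logarithmic derivatives $\beta$ and $\beta_1=N-(p+1)\theta$. Their maxima lie in $1/7\le z\le z_0$. By (16), their second logarithmic derivatives are $\asymp-N$ within distance $1$ of the maxima. Consequently, for each of the two probability densities:

- the maximum is $\asymp\sqrt N$;
- each side of the maximum has probability $\gtrsim1$;
- at distance $d$ from the maximum, the density is $\lesssim\sqrt Ne^{-cN\min(d,d^2)}$.

In particular, $L_0\asymp n(0)M_0$, and $\nu$ has variance $\lesssim1/N$ in $y$.

For a function $\zeta$ put

$$\bar\zeta=\int\zeta\,d\nu,\qquad Q(\zeta)=\int\zeta'^2d\nu+N\bar\zeta^{\,2}.$$

We have

$$N\int(\zeta-\bar\zeta)^2d\nu\lesssim\int\zeta'^2d\nu,\qquad\int(N+\theta+\beta^2)\zeta^2d\nu\lesssim Q(\zeta).\tag{17}$$

The first bound is Bobkov's inequality. For the second, expand $\int(\zeta'+\beta_1\zeta/2)^2d\nu\ge0$ to get

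$$\int\beta_1^2\zeta^2d\nu\le4\int\zeta'^2d\nu+2\int|\beta_1'|\zeta^2d\nu.$$

Then use $|\beta_1'|\le2(N-\beta_1)$, $|\beta|\lesssim1+|\beta_1|$ and $\theta\lesssim N+|\beta_1|$.

Lemma 1 gives $6\theta'-\delta zn\ge\delta zn/5$. If $\zeta$ is the primitive of $v$, then (6) and (17) yield

$$H(v)\ge\delta L_0\Big(\frac15\int\zeta'^2d\nu-C\varepsilon Q(\zeta)\Big)+16\mu\int zm\zeta^2.\tag{18}$$

For real radial $v$ we use the norm

$$\|v\|^2:=L_0^{-1}\|v\phi\|_*^2=L_0^{-1}\int\sigma v'^2+\int v^2d\nu.$$

By (2), $\|v\|_{L^{p+1}(\nu)}\le\|v\|$.

**Lemma 7.** *We have*

$$n(0)\asymp N^2,\qquad L_0\asymp N^2M_0,\qquad\mu\asymp\varepsilon N^2,\qquad V_0\asymp\varepsilon L_0,\qquad|\omega|\lesssim N,$$

$$\langle|z-z_0|^j\rangle\lesssim N^{-j/2}\qquad(1\le j\le6).\tag{19}$$

*In Case I, $\omega\gtrsim1$. In both cases $\|\cdot\|_*^2\asymp T+V+|\omega|M$, and*

$$\Big\langle\frac{v^2}{1+z}\Big\rangle+\frac{\langle v^2\rangle}N+\frac{V(v\phi)}{L_0}\lesssim\|v\|^2.\tag{20}$$

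*Proof.* By (9), $H(\psi)\le0$. So (18) gives $\int\eta'^2d\nu\lesssim\varepsilon N\bar\eta^2$. In particular $\bar\eta\ne0$, and $\int(\eta-\bar\eta)^2d\nu\lesssim\varepsilon\bar\eta^2$ by (17). Thus $\int zm\eta^2\gtrsim L_0\bar\eta^2/n(0)$, and (18) now gives $\mu\lesssim\varepsilon n(0)$. By (16), $n(0)\asymp N^2$.

In Case II, (19) follows from the concentration bounds.

In Case I, integrate (5) up to a point $y$ with $z\ge z_0$. Beyond that point $2-\delta\theta<0$, and

$$\int mn(2-\delta\theta)=\frac{2(\delta-\varepsilon)}{p+1}L_0\gtrsim M_0.$$

Hence

$$2\omega\int_{-\infty}^ym\ge cM_0-2Nm(y)-4\mu zM_0.$$

Fix $y$ large. Since $\mu\to0$, we get $\omega\gtrsim1$. Testing the stationary equation with $z^j\phi$ gives

$$\langle(\omega+\mu z-n)z^j\rangle\le j^2\langle z^{j-1}\rangle.$$

As $n\lesssim1/z$, (19) follows by induction.

Thus $V_0\asymp\mu M_0$, and $R>0$ gives $\mu\gtrsim\varepsilon N^2$. By (3),

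$$\omega+2\mu\langle z\rangle\asymp(\delta-\varepsilon)N^2.\tag{21}$$

It follows that $|\omega|\lesssim N$, that $\omega\ge-o(N\sqrt\mu)$, and that $\omega+N\sqrt\mu\gtrsim N$.

Since $T+V\ge N\sqrt\mu\,M$, we obtain the norm equivalence and the last two bounds in (20). The first bound in (20) follows from $\omega\gtrsim1$ in Case I and from Hardy's inequality in Case II. ∎

### 5.2. Linear estimates

Write $[v]=|\langle v\rangle|+|\int v\,d\nu|$.

**Lemma 8.** *For real radial $v$ with $\|v\|<\infty$,*

$$H(v)/L_0\ge c\delta\|v\|^2-C[v]^2,\tag{22}$$

$$|\langle zv\rangle|\lesssim\|v\|/N+[v].\tag{23}$$

*If $v$ is as in Lemma 3 and $[v]=0$, its primitive $\zeta$ satisfies $Q(\zeta)\lesssim H(v)/(\delta L_0)$.*

*Proof.* First let $v$ be as in Lemma 3. Then $\int v\,d\nu=\int\delta\theta\zeta\,d\nu$. Also $\int\delta\theta\,d\nu\asymp1$ and $\int(\delta\theta)^2d\nu\lesssim1$. So (17) gives

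$$\int v^2d\nu\lesssim Q(\zeta)\lesssim\int\zeta'^2d\nu+N[v]^2.$$

With (18), this yields

$$H(v)/(\delta L_0)\ge cQ(\zeta)-CN[v]^2,$$

which proves the last assertion.

For general $v$, subtract $\langle v\rangle$, and use $\mathcal L1=-\delta n$ and density. We obtain $H(v)/L_0\ge c\delta\int v^2d\nu-C[v]^2$. Adding a small multiple, of order $\delta$, of the identity $H(v)/L_0=\|v\|^2-p\int v^2d\nu$ proves (22).

For (23), let

$$g=z-z_0+\frac{2z_0}\alpha\Big(\frac n{n(z_0)}-1\Big).$$

Then $g=g_z=0$ at $z_0$. Since $|k_z|\le k/z$, we have $|g_{zz}|\lesssim1$ for $z\asymp1$. Also $|g|\lesssim1+z$. Hence $|g|\lesssim(z-z_0)^2$ everywhere. By (19) and (20),

$$|\langle gv\rangle|\le\langle(1+z)g^2\rangle^{1/2}\langle v^2/(1+z)\rangle^{1/2}\lesssim\|v\|/N.$$

Finally, $|\langle(z-g)v\rangle|\lesssim[v]$. ∎

**Lemma 9.** *We have $\varrho-1\lesssim\varepsilon/N$ and $\|\beta-\psi\|\lesssim\varepsilon$. Each function $w\in\{\eta-1,\ \eta',\ b-1,\ b_1\}$ satisfies*

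$$\|w\|_\infty\lesssim\sqrt N,\qquad\langle(1+z)^2w^2\rangle=o(1).\tag{24}$$

*Proof. Step 1: energy estimates.* Let $f=\beta-\psi$. Then $[f]=0$, so $H(\psi,f)=0$ by (9). By (4) and Lemma 8,

$$\delta L_0\|f\|^2\lesssim H(f)=H(\beta,f)=-8\mu M_0\langle zf\rangle\lesssim\varepsilon L_0\|f\|/N.$$

Hence $\|f\|\lesssim\varepsilon$ and $H(f)\lesssim\varepsilon^2L_0/N$. Moreover,

$$0<4R=H(f)+H(\psi)=H(f)-\frac{2\alpha}{p+1}\kappa_1L_0.$$

This gives $\varrho-1\lesssim\varepsilon/N$ and $\kappa_1\lesssim\varepsilon^2$. The primitive of $f$ is $1-\eta$, so

$$Q(\eta-1)\lesssim\varepsilon^2.\tag{25}$$

*Step 2: $\|h\|_\infty\lesssim1$.* Let $A=-\sigma\psi'$ and $B=-\sigma\beta'=4m\theta_z$. Divide (9) and (4) by $n$ and differentiate. We get

$$\Big(\frac{A'}{mn}\Big)'+\frac{\delta A}\sigma=-\frac{\delta\theta}n\kappa_0,\qquad\Big(\frac{B'}{mn}\Big)'+\frac{\delta B}\sigma=-\frac{\delta\theta}n\Sigma,$$

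where $\Sigma=4\omega+8\mu z+16\mu/(\delta k)$. Therefore $h=A/B$ satisfies

$$\Big(\frac{B^2h'}{mn}\Big)'=\frac{\delta\theta B}n(\Sigma h-\kappa_0),\tag{26}$$

and $B^2h'/(mn)\to0$ as $r\to0$.

By Lemma 5, $|h|$ attains its maximum. If it does so at a point where $\Sigma>0$, then (26) gives $|h|\le\kappa_0/\Sigma$ at that point. (If the point is $r=0$, integrate (26) from the origin.) By (9), $\kappa_0\lesssim N$.

In Case I, $\Sigma\gtrsim1$ everywhere, so the bound follows.

In Case II, (19), (21) and $k\le N$ give, for $z\ge z_0$,

$$\Sigma\ge4(\omega+2\mu\langle z\rangle)+(8/\alpha-o(1))\mu\gtrsim N.$$

It remains to consider a maximum in $z\le z_0$. There we have

$$B\asymp Nm,\qquad n\asymp N^2,\qquad\delta\theta\lesssim z,\qquad|\Sigma|\lesssim N.$$

Integrating (26) and using log-concavity,

$$|h'|\lesssim(1+\|h\|_\infty)\frac zm\int_{-\infty}^ym\lesssim(1+\|h\|_\infty)\frac z{\sqrt N}.$$

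Also $\int\sigma\beta'^2(1-h)^2\le L_0\|f\|^2=o(L_0)$, whereas $\int_{z\le z_0}\sigma\beta'^2\gtrsim L_0$. So $|h|\le2$ somewhere in $z\le z_0$. Hence

$$\|h\|_\infty\le2+CN^{-1/2}(1+\|h\|_\infty),$$

which proves the bound.

*Step 3.* Lemma 5 now gives the first part of (24). For the second, fix a large $Z$. On $z\le Z$, the measure $m\,dy/M_0$ is at most $C_Z\,d\nu$, so this region contributes $o(1)$ by (25) and (17). The region $z>Z$ contributes at most

$$CN\langle z^2\mathbf 1_{z>Z}\rangle\lesssim Z^{-2},$$

by (19). Let $Z\to\infty$. ∎

### 5.3. Nonlinear estimates

For radial $u=U^\lambda$ of mass $M_0$, write $|U|=(1+v)\phi$ and put

$$\mathcal N(u)^2=\|v\|^2+\frac{T(U)-T(|U|)}{L_0}.$$

This quantity is continuous in $u$ and vanishes at $\phi$.

**Lemma 10.** *There is $c_1>0$ such that $\mathcal N\le c_1N^{-3/2}$ implies*

$$L_0\mathcal N^2/N\lesssim\mathcal D\le L_0\mathcal N^2,\qquad|\mathcal V|\lesssim L_0(\varepsilon\mathcal N/N+\mathcal N^2).$$

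*Proof.* The constraints $\langle(1+v)^2\rangle=\int(1+v)^{p+1}d\nu=1$, together with (2) and (20), give $[v]\lesssim N\|v\|^2$. Since

$$\mathcal V=2\mu M_0\langle zv\rangle+V(v\phi),$$

the bound on $\mathcal V$ follows from (20), (23) and $\varepsilon N\lesssim1$. The upper bound on $\mathcal D$ follows from (12), because $G\ge0$.

For the lower bound, write $2G(U)=\phi^{p+1}\Gamma(v)$, where

$$\Gamma(0)=\Gamma_v(0)=0,\qquad\Gamma_{vv}=2p(1+v)^\delta-2.$$

For $0<\gamma\le1$, set $v_1=\min(v,\gamma)$ and $v_2=v-v_1$. We claim that

$$\Gamma(v)\le(1+C\gamma)\delta v_1^2+v_2^{p+1}-v_2^2+C_\gamma\delta v_2^2.\tag{27}$$

There are three ranges.

- For $-1\le v\le\gamma$, use $\Gamma_{vv}\le2\delta(1+C\gamma)$.
- For $0<v_2\le10$, Taylor's formula gives $\Gamma(v)\le\Gamma(\gamma)+C\delta v_2$. Now use $v_2^2-v_2^{p+1}\le\delta v_2$ and $v_2\le\gamma^3+\gamma^{-3}v_2^2$.
- For $v_2\ge10$, we have $2(1+v)^\delta\le(p+1)v_2^\delta$, because $1.2^\delta\le1+\delta/2$ for $0\le\delta\le5$. So the right side of (27) has the larger second derivative. If $C_\gamma$ is large, it also has the larger value and slope at $v_2=10$.

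By (12) and (27),

$$\frac{2(E(|U|)-E_0)}{L_0}\ge\Big\{\frac{H(v_1)}{L_0}-C\gamma\delta\|v_1\|^2\Big\}+\Big\{\|v_2\|^2-\int(v_2^{p+1}+C_\gamma\delta v_2^2)\,d\nu\Big\}.$$

Fix $\gamma$ small. Since $v_2\le v^2/\gamma$, we have $[v_1]\lesssim N\|v\|^2$. By (22), the first brace is at least $c\delta\|v_1\|^2-CN^2\|v\|^4$.

Let $q=\max\big(\|v\|,\ \nu(v>\gamma)^{1/(p+1)}\big)$. It is as small as we wish if $c_1$ is small. By (2) and Hölder's inequality, the second brace is at least

$$\big(1-(1+C_\gamma\delta)q^\delta\big)\|v_2\|^2\ge\big(1-(e^{C_\gamma}q)^\delta\big)\|v_2\|^2\gtrsim\delta\|v_2\|^2.$$

The error $N^2\|v\|^4\le c_1^2\|v\|^2/N$ can be absorbed. Finally, $\mathcal D=E(|U|)-E_0+\frac12(T(U)-T(|U|))$. ∎

Set

$$s_*=2(\varrho-1),\qquad\text{so that}\quad0<s_*\lesssim\varepsilon/N.$$

**Lemma 11.** *Fix $C_1>0$. Far along the sequence, every radial $u$ of mass $M_0$ with $0<s\le s_*$ and $\mathcal N\le C_1\varepsilon s$ satisfies*

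$$P_a(u)\le-V_0s^2.$$

*Proof. Step 1: the value at $\phi^\lambda$.* The stationary equation and (11) give

$$\lambda^{-2}P_a(\phi^\lambda)=4(1-e^{-4s})I_1(s)-2(e^{\varepsilon s}-1)I_2(s),$$

where

$$I_1(s)=\int\eta(y-s)\,\mu zm,\qquad I_2(s)=\int\eta(y-s)\,\delta\theta nm.$$

We have $m(y+s)\le e^{Ns}m(y)\lesssim m(y)$ and $\delta\theta n\lesssim N^2z$. So (24) gives, uniformly on $[0,s_*]$,

$$I_1(0)=(1+o(1))V_0,\qquad\partial_sI_1=o(V_0),\qquad I_2(0)=O(L_0),\qquad\partial_sI_2=o(L_0).$$

By the proof of Lemma 3 and (9),

$$16I_1(0)-2\varepsilon I_2(0)=H(\beta,\psi)=-\frac{2\alpha}{p+1}\kappa_1L_0\le0.$$

Expanding in $s$ and using $V_0\asymp\varepsilon L_0$, we find

$$P_a(\phi^\lambda)\le-(32-o(1))V_0s^2.\tag{28}$$

*Step 2: comparison.* We show that $P_a(u)-P_a(\phi^\lambda)=o(\varepsilon L_0s^2)$, using (13). The terms containing $L$ agree. Since $\mathcal N=o(N^{-3/2})$, Lemma 10 and (7) give

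$$|E(u)-E(\phi^\lambda)|\lesssim\varepsilon^2L_0s^2.$$

Put $\xi=|u|-\phi^\lambda=(v\phi)^\lambda$. By the norm equivalence in Lemma 7,

$$\|D\xi\|_2^2+\int n\xi^2dx=\|\xi\|_*^2\lesssim L_0\mathcal N^2.$$

We have $\phi^\lambda\lesssim\phi$ and $|D\phi^\lambda|\lesssim sNr\phi$. Also

$$|Du|^2=|D\phi^\lambda+D\xi|^2+\big(|\nabla u|^2-|\nabla|u||^2\big),$$

and the last term is nonnegative. By (24) and the Cauchy–Schwarz inequality,

$$\Big|\int(b-1)(|Du|^2-|D\phi^\lambda|^2)\,dx\Big|\le o(1)L_0s\mathcal N+C\sqrt NL_0\mathcal N^2.\tag{29}$$

Next, $|(\phi^\lambda)^\delta-n|\lesssim s(1+z)n$. Taylor's formula gives

$$|G(u)-G(\phi^\lambda)|\lesssim s(1+z)\phi^p|\xi|+n\xi^2+|\xi|^{p+1}.$$

By (2) and (24), the integral $\int b_1(G(u)-G(\phi^\lambda))\,dx$ obeys the same bound as in (29).

That bound is $o(\varepsilon L_0s^2)$, because $\mathcal N\le C_1\varepsilon s$ and $\varepsilon\sqrt N\lesssim\sqrt\varepsilon$. With (28), this proves the lemma. ∎

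## 6. Proofs of the Proposition and Theorem 1

**Initial data.** For $u=u_\tau$, (14) gives

$$U=\phi+\tfrac s2(\psi-\beta)\phi+o(s)\quad\text{in }X$$

as $\tau\downarrow0$, with $(N,p,\omega)$ fixed. By Lemma 9, $\mathcal N(u_\tau)\lesssim\varepsilon s$ for small $\tau$. Lemma 11 gives $P_a(u_\tau)<0$.

By Lemma 6(a), $\mathsf M(\omega+\tau)<\mathsf M(\omega)$ and $u_\tau\in\mathcal A$ for all small $\tau>0$. This proves the first assertion of the Proposition.

Take $\tau$ so small that also

$$s(u_\tau)<s_*,\qquad\mathcal N(u_\tau)<c_1N^{-3/2},\qquad V(u_\tau)>V_1:=(1-s_*)V_0.$$

Suppose that the solution $u(t)$ with data $u_\tau$ is global.

**The solution reaches $s=s_*$.** Since $R>0$, (8) gives $F(s)\ge-C\varepsilon L_0s^3$ for $0\le s\le s_*$. By (7), every $u\in\mathcal A$ with $s\le s_*$ satisfies

$$0\le\lambda^2\mathcal D\le C\varepsilon L_0s^3+\mathcal V\sinh2s.\tag{30}$$

If also $\mathcal N\le c_1N^{-3/2}$, Lemma 10 turns this into

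$$\mathcal N^2\lesssim\varepsilon Ns^3+\varepsilon s\mathcal N+Ns\mathcal N^2.$$

As $Ns\lesssim\varepsilon$, we conclude that $\mathcal N\lesssim\varepsilon s=o(N^{-3/2})$.

By continuity, this estimate holds along the solution for as long as $s$ stays in $(0,s_*]$. Lemmas 11 and 6(b) then show that $s$ reaches $s_*$. At the first such time, Lemma 10 gives $\mathcal V=o(s_*V_0)$, and so

$$V(u)=e^{-2s_*}(V_0+\mathcal V)<V_1.$$

**Blow-up.** For any $u\in\mathcal A$ with $s\le s_*$, (30) gives $\mathcal V\ge-CV_0s^2$. Hence $V(u)\ge(1-3s)V_0$. Therefore every $u\in\mathcal A$ with $V(u)\le V_1$ has

$$s\ge s_*/3=\tfrac23(\varrho-1).$$

By Lemma 4, $P$ is bounded above by a negative constant on $\mathcal A\cap\{V\le V_1\}$.

At the first time when $V(u(t))=V_1$, its derivative is nonpositive. From then on, the usual virial identity keeps $V(u(t))$ below $V_1$ and uniformly concave. So $V(u(t))$ becomes negative, which is impossible.

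Thus $u_\tau$ blows up in finite time for every small $\tau>0$. Since $u_\tau\to\phi$ in $X$, the Proposition follows. ∎

**Proof of Theorem 1.** Return to $\mu=1$. The set $\{\omega:\mathsf M'(\omega)\le0\}$ is closed in $(-N,\infty)$. It is nonempty by Lemma 2, since $\varrho\to0$ at infinity. It stays away from $-N$, by the Proposition and the stability result of [FO1]. Let $\omega_c$ be its minimum. Then $\mathsf M'(\omega_c)=0$, so $\varrho(\omega_c)>1$ by Lemma 2.

Suppose $\mathsf M'(\omega_2)>0$ for some $\omega_2>\omega_c$. Let $\omega_1<\omega_2$ be the last point where $\mathsf M'\le0$. Then $\mathsf M$ increases just to the right of $\omega_1$, contrary to the Proposition.

So $\mathsf M'\le0$ on $[\omega_c,\infty)$. The Proposition gives strict decrease of $\mathsf M$ and strong instability on this whole interval.

For $\omega<\omega_c$ we have $\mathsf M'>0$. By [GSS], this implies orbital stability provided the Hessian of $E+\frac\omega2M$ at $\phi$ has exactly one negative eigenvalue, kernel $\mathbb Ri\phi$, and otherwise spectrum bounded below by a positive constant. We check these conditions.

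- The spectrum is discrete.
- On imaginary parts, the Hessian is $-\Delta+|x|^2+\omega-n$. It is nonnegative with kernel spanned by $\phi$, because $\phi>0$.
- On radial real parts, Lemma 2 gives exactly one negative eigenvalue and no kernel.
- We have $L_+(-\partial_1\phi)=2x_1\phi$, and both $-\partial_1\phi$ and $2x_1\phi$ are positive for $x_1>0$. Hence $L_+$ is positive definite in the first angular sector, and therefore in all nonradial sectors.

This proves Theorem 1. ∎
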